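\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Large solutions of the $\varphi^4$ model in the Einstein--de~Sitter spacetime, from the Big Bang to infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the smooth solutions of the defocusing $\varphi^4$ equation in the Einstein--de~Sitter spacetime correspond one-to-one to pairs of smooth functions prescribed on the singularity $t=0$. For compactly supported data of any size we find the late-time behavior, which generically is $\pm t^{-1}(2\lambda\log t)^{-1/2}$. For every scale factor $t^k$, $0<k<1$, we prove convergence to a self-similar profile; nonzero profiles occur exactly when $k>2/3$. For the focusing equation with power $1<p\le3$ we prove that finite lifespan is generic, with no sign condition. No symmetry is assumed.

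\medskip
\noindent{\it Keywords:} Einstein--de~Sitter spacetime; Singular Cauchy problem; Higgs equation; Asymptotics; Blowup

\medskip
\noindent Mathematics Subject Classification 2020: 35L71; 35B40; 35B44; 35Q75; 83F05
\end{abstract}

\section{Introduction}

A real massless field with a power self-interaction satisfies $\square_g\psi=\lambda|\psi|^{p-1}\psi$. The Einstein--de~Sitter (EdeS) universe has the metric $-dt^2+t^{4/3}dx^2$, and there the equation reads
\begin{equation}\label{eds}
\psi_{tt}-t^{-4/3}\Delta\psi+2t^{-1}\psi_t+\lambda|\psi|^{p-1}\psi=0,\qquad t>0,\ x\in\R^3 .
\end{equation}
The $\varphi^4$ model is the case $p=3$. The sign $\lambda>0$, for which the energy is positive, is called defocusing.

For $\lambda=0$, Galstian, Kinoshita and Yagdjian \cite{GKY} showed that data can be placed on the singularity by means of the conditions
\begin{equation}\label{gky}
\lim_{t\to0^+}t\psi=\varphi_0,\qquad \lim_{t\to0^+}\big(t\psi_t+\psi+3t^{-1/3}\Delta\varphi_0\big)=\varphi_1 .
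\end{equation}
Galstian and Yagdjian \cite{GY} solved the semilinear problem with these conditions locally in time for $p<(1+\sqrt5)/2$. They also proved blowup for the source $|\psi|^p$ with $1<p<3$, and deduced it for the positive solutions of (\ref{eds}) with $\lambda<0$. For the source $|\psi|^p$ and data at $t=1$, blowup was extended to critical powers and other backgrounds in \cite{Pal,TW}. Small global solutions of related equations are constructed in \cite{EM,LY,COR}. To our knowledge, for the $\varphi^4$ model itself neither a well-posed problem at $t=0$ nor the behavior of large solutions was known.

For $p=3$ the conditions (\ref{gky}) have to be changed. In Section~\ref{S2} we construct, from an ordinary differential equation, smooth functions $U,Z_1,Z_2$ of $a\in\R$ and small $t>0$. They depend only on $\lambda>0$, we have $U_a>0$, and, as $t\to0$, locally uniformly in $a$,
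\begin{equation}\label{Uas}
U(t,a)=\frac{a\,(1+o(1))}{\sqrt{1+2\lambda a^2\log(1/t)}},\qquad |Z_1|+|Z_2|=O(t^{2/3}|\log t|^m)\quad\mbox{for some } m .
\end{equation}
We impose the following condition, locally uniformly in $x$:
\begin{equation}\label{ic}
\lim_{t\to0^+}U_a(t,\varphi_0)\Big(\psi-\frac1t\Big[U(t,\varphi_0)+Z_1(t,\varphi_0)\Delta\varphi_0+Z_2(t,\varphi_0)|\nabla\varphi_0|^2\Big]\Big)=\varphi_1 .
\end{equation}
For the linear equation, (\ref{gky}) is the condition of this form with $U=a$, $Z_1=-\frac92t^{2/3}$, $Z_2=0$. The first main theorem says that the new problem is globally well posed and produces every smooth solution.

\begin{theorem}\label{T1}
Let $p=3$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] For all $\varphi_0,\varphi_1\in C^\infty(\R^3)$, the problem (\ref{eds}), (\ref{ic}) has exactly one solution $\psi\in C^\infty((0,\infty)\times\R^3)$.
\item[(ii)] Arbitrary smooth Cauchy data at $t=t_0>0$ generate a smooth solution on $(0,\infty)\times\R^3$, and it satisfies (\ref{ic}) for exactly one pair $\varphi_0,\varphi_1\in C^\infty(\R^3)$.
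\item[(iii)] This correspondence is a homeomorphism in the $C^\infty$ topologies. The values of $\varphi_0,\varphi_1$ for $|x-x_0|<R$ determine $\psi$ for $|x-x_0|<R-3t^{1/3}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Every smooth solution of (\ref{eds}) with $p=3$, $\lambda>0$ satisfies
\[
\lim_{t\to0^+}\sqrt{2\lambda\log(1/t)}\;t\,\psi(x,t)=\sgn\varphi_0(x)\in\{-1,0,1\}\quad\mbox{for every } x\in\R^3 .
\]
\end{corollary}

A similar law, again independent of the amplitude of the data, governs late times.

\begin{theorem}\label{T2}
Let $p=3$, $\lambda>0$, and let $\psi$ have Cauchy data in $C_0^\infty(\R^3)$ at $t=t_0>0$. Put $d=3t^{1/3}-|x|$. There is a number $Q=Q[\psi]$ such that, uniformly as $d\to\infty$,
\[
t\psi=\frac{\sgn Q+o(1)}{\sqrt{6\lambda\log d}}\quad\mbox{if } Q\ne0,\qquad\qquad t\psi=O(1/d)\quad\mbox{if } Q=0 .
\]
On data supported in a fixed ball, $Q$ is continuous, and it is smooth along smooth one-parameter families. At each of its zeros, $Q$ has a nonzero derivative in some direction from $C_0^\infty\times C_0^\infty$.
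\end{theorem}

Thus the case $Q\neq0$ is stable and dense, and in this case $\psi\sim\pm t^{-1}(2\lambda\log t)^{-1/2}$ for $|x|\le ct^{1/3}$, $c<3$. Logarithmic laws of this kind are known for elliptic and parabolic equations with critical powers \cite{Av,GV}.

Next we compare EdeS with the other decelerating universes $-dt^2+t^{2k}dx^2$, $0<k<1$. There the $\varphi^4$ equation is
\begin{equation}\label{flrw}
\psi_{tt}-t^{-2k}\Delta\psi+3kt^{-1}\psi_t+\lambda\psi^3=0,\qquad\lambda>0 .
\end{equation}
The substitution $\tau=t^{1-k}/(1-k)=e^{-s}$, $u=\sqrt\lambda\,t\psi/(1-k)$ turns it into
\begin{equation}\label{higgs}
\cP u:=u_{ss}+3u_s-e^{-2s}\Delta u=Mu-u^3,
\end{equation}
with $M=(3k-2)/(1-k)^2$. For $M>0$ this is the Higgs equation in the de~Sitter spacetime, studied in \cite{Yag}; convergence of its solutions to step functions was observed numerically in \cite{BBY}. On de~Sitter-like spaces, see \cite{Va} for the asymptotics of linear waves and \cite{HV} for small semilinear waves. Let $B\subset\R^3$ be the unit ball. We call $\Phi\in C^\infty(\overline B)$ a {\it profile} if
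\begin{equation}\label{prof}
\cD\Phi:=-\dv\big(\nabla\Phi-y\,(y\cdot\nabla\Phi)\big)=M\Phi-\Phi^3 .
\end{equation}

\begin{theorem}\label{T3}
Let $M\in\R$. For every smooth solution of (\ref{higgs}) and every $x_0\in\R^3$ there is a profile $\Phi$ such that
\[
u(s,x_0+e^{-s}y)\to\Phi(y)\quad\mbox{in } C^\infty(\overline B)\quad\mbox{as } s\to\infty .
\]
For $M\le0$ the only profile is $0$. For $0<M\le4$ the profiles are $0$ and $\pm\sqrt M$. Nonzero limits occur for every $M>0$, and nonconstant limits for every $M>4$.
\end{theorem}

The value $M=4$ is the threshold for planar domain walls found by Basu and Vilenkin \cite{BV}.

\begin{corollary}\label{C2}
Let $0<k<1$, and let $\psi$ solve (\ref{flrw}) with Cauchy data in $C_0^\infty(\R^3)$. There is a profile $\Phi$ such that
\[
t\psi(x,t)-(1-k)\lambda^{-1/2}\Phi(x/\tau)\to0\quad\mbox{uniformly as } \tau-|x|\to\infty .
\]
Solutions with $\Phi\neq0$ exist if and only if $k>2/3$. Solutions with nonconstant $\Phi$ exist if and only if $k>3/4$.
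\end{corollary}

Finally we return to the finite lifespan. In the next theorem a solution is a continuous solution of the integral equation (\ref{ie}) below. For compactly supported data, a solution which is not global becomes unbounded in finite time.

\begin{theorem}\label{T4}
Let $\lambda<0$, $1<p\le3$, $t_0>0$, and $0\le\zeta\in C_0^\infty(\R^3)$, $\zeta\not\equiv0$. Consider (\ref{eds}) with the data $\psi=f$, $\psi_t=g+c\zeta$ at $t=t_0$.
\begin{enumerate}
\item[(i)] For any $f,g\in C^\infty(\R^3)$ there is at most one $c\in\R$ for which the solution exists for all $t\ge t_0$.
\item[(ii)] Let $p>p_0:=(4+\sqrt{19})/3$. If $(f,g)$ is supported in a fixed ball and small in $C^1\times C^0$, then there is exactly one such $c$, and it is a Lipschitz function of $(f,g)$.
\end{enumerate}
\end{theorem}

The number $p_0\approx2.79$ is the Strauss-type exponent $p_0(3)$ of \cite{GY}. We do not know whether it is optimal in (ii).

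\medskip
\noindent{\bf Example 1.} Every closed set $S\subset\R^3$ is the zero set of a smooth function. By Theorem~\ref{T1}, there is a solution for which the limit in Corollary~\ref{C1} vanishes exactly on $S$. The choice $\varphi_0=x_1$ gives a plane wall which issues from the singularity.

\medskip
\noindent{\bf Example 2.} In the radiation dominated universe, $k=1/2$, we have $t\psi\to0$ at each fixed $x$. For $2/3<k\le3/4$ the limit is $0$ or $\pm\sqrt{(3k-2)/\lambda}$. The matter dominated universe is the borderline between these regimes.

\medskip
Section~\ref{S2} contains the energy inequality used throughout and the proof of Theorem~\ref{T1}. In Section~\ref{S3} an inversion exchanges late times with the singularity and yields Theorem~\ref{T2}. Theorem~\ref{T3} and Corollary~\ref{C2} are proved in Section~\ref{S4}, and Theorem~\ref{T4} in Section~\ref{S5}.

\section{Proof of Theorem~\ref{T1}}\label{S2}

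Multiplying $\psi$ by a constant, we may assume $\lambda=1/9$. With $\tau=3t^{1/3}=e^{-s}$ and $u=t\psi$, equation (\ref{eds}) becomes (\ref{higgs}) with $M=0$. We keep $M$ arbitrary until Lemma~\ref{L2}. Since $\cP=\tau^2(\partial_\tau^2-\Delta)-2\tau\partial_\tau$, the function $w=u/\tau$ solves
\begin{equation}\label{w}
w_{\tau\tau}-\Delta w=(M+2)\tau^{-2}w-w^3 .
\end{equation}
The classical theory of the cubic equation \cite{Jo,So} applies on compact intervals of $\tau>0$. Indeed, for compactly supported data Gronwall's inequality bounds $\int(w_\tau^2+|\nabla w|^2+w^2+\frac12w^4)\,dx$. The embedding $H^1\subset L^6$ then bounds all higher norms, and the finite speed of propagation removes the assumption on the support. Hence smooth data generate a unique smooth solution for all $\tau>0$. It depends continuously on the data and smoothly on parameters.

Fix $x_0$ and put $y=e^s(x-x_0)$, so that $y\in B$ describes the cone $|x-x_0|<\tau$. Such variables are used for blowup problems in \cite{AM,MZ}. In integrals and norms over $B$, the symbols $\nabla$ and $\dv$ refer to $y$. A dot denotes $\partial_s$ at fixed $y$, while $v_s=\dot v+y\cdot\nabla v$ is the derivative at fixed $x$. Then
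\begin{equation}\label{Py}
\cP v=(v_s)^{\displaystyle\cdot}+\dv(yv_s-\nabla v)=\ddot v+2y\cdot\nabla\dot v+3\dot v+\cD v .
\end{equation}
Define
\[
E[v]=\frac12\int_B(v_s^2+|\nabla v|^2),\qquad L[v]=E[v]+\int_Bvv_s+\frac12\int_{\partial B}v^2 .
\]
By the divergence theorem,
\[
2L[v]=\int_B\big((v_s+v)^2+|\nabla v+yv|^2+(2-|y|^2)v^2\big).
\]
Thus $L[v]$ is equivalent to $\|v\|^2_{H^1(B)}+\|v_s\|^2_{L^2(B)}$.

\begin{lemma}\label{L1}
If $\cP v=F$, then
\begin{equation}\label{en}
\frac d{ds}L[v]\le-E[v]+\int_BF(v_s+v),\qquad \frac d{ds}L[v]^{1/2}\le C\|F\|_{L^2(B)} .
\end{equation}
If $u$ solves (\ref{higgs}), then $\cL=L[u]+\frac14\int_Bu^4$ and $D=E[u]+\frac14\int_Bu^4$ satisfy
\begin{equation}\label{ly}
\cL'\le-D+M\int_Bu(u_s+u),\qquad\cL\le C(D+D^{1/2}).
\end{equation}
\end{lemma}

\pf For $e=\frac12(v_s^2+|\nabla v|^2)$ we have
\begin{align*}
\dot e+\dv(ye-v_s\nabla v)&=-\tfrac32v_s^2+\tfrac12|\nabla v|^2+Fv_s,\\
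(vv_s)^{\displaystyle\cdot}+\dv\big(v(yv_s-\nabla v)\big)&=v_s^2-|\nabla v|^2+Fv .
\end{align*}
On $\partial B$ the first flux is nonnegative, and the second equals $v\dot v$. Adding the identities and integrating, we get (\ref{en}). The first inequality of (\ref{ly}) follows from
\[
\int_Bu^3(u_s+u)=\frac14\frac d{ds}\int_Bu^4+\frac14\int_{\partial B}u^4+\frac14\int_Bu^4 ,
\]
and the second from $\int_Bu^2\le C(\int_Bu^4)^{1/2}$. \eop

We write $f\in\cO_\gamma$ if $f$ is smooth on $[0,\infty)\times\R^3$ and, for every compact $K$ and every multi-index $\alpha$, there are $C,m$ with
\[
|\partial_{s,x}^\alpha f|\le C(1+s)^me^{-\gamma s}\quad\mbox{for } s\ge0,\ x\in K .
\]
The same notation is used for functions of $(s,a)$. Clearly $\cO_\gamma\cO_{\gamma'}\subset\cO_{\gamma+\gamma'}$. A function which vanishes on each compact set for large $s$ belongs to every $\cO_\gamma$. If $q\in\cO_0$ and $|q|\le C_K/(1+s)$, then $\exp(\pm\int_0^sq)\in\cO_0$.

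From now on in this section $M=0$.

\begin{lemma}\label{L2}
Every smooth solution belongs to $\cO_0$, and $|u|\le C_K(1+s)^{-1/2}$ for $x\in K$, $s\geq0$.
\end{lemma}

\pf All constants below are uniform for $x_0\in K$. By (\ref{ly}), $\cL$ decreases, and therefore $\cL'\le-c\cL^2$. Hence $\cL\le C/(1+s)$ and $\|u\|^2_{L^6(B)}\le C/(1+s)$.

Let $v=\partial_x^\alpha u$ with $|\alpha|\ge1$. Then $\cP v$ is $-3u^2v$ plus products of three derivatives of $u$, each of order less than $|\alpha|$. Suppose that $L$ grows at most polynomially on these lower derivatives. By (\ref{en}) and $H^1(B)\subset L^6(B)$,
\[
\frac d{ds}L[v]^{1/2}\le\frac C{1+s}L[v]^{1/2}+C(1+s)^m .
\]
So, by induction, every $L[\partial_x^\alpha u]$ grows at most polynomially. Since $\nabla_y=e^{-s}\nabla_x$ and $H^2(B)\subset L^\infty(B)$, the same is true of $\sup_B(|\partial_x^\alpha u|+|\partial_x^\alpha u_s|)$. The equation bounds the higher derivatives in $s$. Finally,
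\[
\sup_B|u|\le C\|u\|_{L^2(B)}+Ce^{-s}\sup_B|\nabla_xu|\le C(1+s)^{-1/2}.
\]
The lemma is proved. \eop

Thus $e^{-2s}\Delta u\in\cO_2$, and we turn to the equation $u''+3u'+u^3=0$. The next lemma provides a smooth center manifold $u'=h(u)$ for it.

\begin{lemma}\label{L3}
There is an odd function $h\in C^\infty(\R)$ with $-1\le h'\le0$ such that
\begin{equation}\label{h}
hh'+3h+a^3=0\quad\mbox{near } a=0,\qquad h(a)=-\tfrac13a^3+O(a^5).
\end{equation}
\end{lemma}

\pf For $h=-a^3\kappa(\xi)$, $\xi=a^{-2}$, the equation reads
\[
\kappa'=G(\kappa,\xi):=\tfrac12\big(\kappa^{-1}-3+3\kappa/\xi\big).
\]
For $\xi\ge2$ we have $G(\frac13,\xi)>0>G(\frac12,\xi)$, and $G_\kappa\le-1$ when $0<\kappa\le\frac12$. So the solution with $\kappa(2)=\frac13$ remains in $[\frac13,\frac12]$, and all its derivatives are bounded.

The relation $3\kappa=1+3\kappa^2/\xi-2\kappa\kappa'$ determines recursively a formal solution $\frac13+\frac19\xi^{-1}+\cdots$. Let $\kappa_n$ be its partial sum of degree $n$. For large $\xi$, the difference $\delta=\kappa-\kappa_n$ satisfies $\delta'=g\delta+r$. Here $g\le-1$ has bounded derivatives, and $r$ and its derivatives are $O(\xi^{-n-1})$. Hence $\delta$ and all its derivatives are $O(\xi^{-n-1})$. Since $n$ is arbitrary, $\kappa$ is a smooth function of $1/\xi=a^2$ up to $0$.

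This defines $h$ near $0$, where $h'=-a^2+O(a^4)$. We extend $h'$ to $\R$ as a smooth even function with values in $[-1,0]$. \eop

Define $U(s,a)$ by $U_s=h(U)$, $U(0,a)=a$. For bounded $a\neq0$ we have $(U^{-2})_s\ge c>0$ and $(U^{-2})_s=\frac23+O(U^2)$. Consequently,
\begin{equation}\label{U}
U^2\le\frac C{1+s},\qquad U^{-2}=a^{-2}+\tfrac23s+O(\log(2+s)),
\end{equation}
which gives the first relation of (\ref{Uas}). Put
\[
J=U_a=\exp\int_0^sh'(U)\,dr,\qquad e^{-s}\le J\le1 .
\]
Since $|h'(U)|\le C/(1+s)$, repeated differentiation in $a$ shows that $U,J,1/J\in\cO_0$.

Consider the operator
\[
\cA v=(\partial_s+3+h'(U))(\partial_s-h'(U))v=e^{-3s}J^{-1}\partial_s\big(e^{3s}J^2\partial_s(v/J)\big).
\]
By (\ref{h}) and its derivative, for large $s$, locally uniformly in $a$,
\begin{equation}\label{A}
U_{ss}+3U_s+U^3=0,\qquad\cA=\partial_s^2+3\partial_s+3U^2 .
\end{equation}
The kernel of $\cA$ is spanned by $J$ and $Y=J\int_s^\infty e^{-3r}J^{-2}\,dr\in\cO_3$. Since $h'(U)\to0$, we have $e^{3s}JY\to\frac13$. The operators
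\[
\mathcal Rf=-J\int_s^\infty e^{-3r}J^{-2}\int_0^re^{3\rho}Jf\,d\rho\,dr,\qquad
\mathcal R_\infty f=J\int_s^\infty e^{-3r}J^{-2}\int_r^\infty e^{3\rho}Jf\,d\rho\,dr
\]
are right inverses of $\cA$. The first maps $\cO_2$ to $\cO_2$, and the second maps $\cO_4$ to $\cO_4$. We define
\[
Z_1=\mathcal R(e^{-2s}U_a)\in\cO_2,\qquad Z_2=\mathcal R(e^{-2s}U_{aa})\in\cO_2 .
\]

Given $\varphi_0,\varphi_1$, we substitute $a=\varphi_0(x)$ everywhere and set
\[
W[\varphi_0,\varphi_1]=U+Z_1\Delta\varphi_0+Z_2|\nabla\varphi_0|^2+\tfrac19\varphi_1Y .
\]
Then $z=W-U\in\cO_2$ and $\cA z=e^{-2s}\Delta_xU$. By (\ref{A}), for large $s$ we have $\cP W+W^3=-e^{-2s}\Delta z+3Uz^2+z^3$. Therefore
\begin{equation}\label{err}
\cP W+W^3\in\cO_4 .
\end{equation}
Since $1/t=27e^{3s}$, the relation
\begin{equation}\label{exp}
u-W[\varphi_0,\varphi_1]\in\cO_4
\end{equation}
implies (\ref{ic}).

\begin{lemma}\label{L4}
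Every smooth solution satisfies (\ref{exp}) with some smooth $\varphi_0,\varphi_1$. No other pair satisfies (\ref{ic}).
\end{lemma}

\pf Put $z=u_s-h(u)$. By (\ref{h}) and Lemma~\ref{L2},
\[
z_s+(3+h'(u))z=e^{-2s}\Delta u-(hh'+3h+a^3)|_{a=u}\in\cO_2,\qquad|h'(u)|\le\frac{C_K}{1+s}.
\]
Integrating from $s=0$, we obtain $z\in\cO_2$.

Define $b(s,x)$ by $u=U(s,b)$. Then $b_s=z/U_a(s,b)$. Since $U_a\ge e^{-s}$, the function $b$ is bounded for $x\in K$. Repeated differentiation of this formula and of $\partial_xb=\partial_xu/U_a(s,b)$ now gives $b\in\cO_0$, and then $b_s\in\cO_2$. Hence $b$ has a smooth limit $\varphi_0$, and $b-\varphi_0\in\cO_2$.

Let $V=W[\varphi_0,0]$. We have shown that $v=u-V\in\cO_2$. For large $s$,
\[
\cA v=-(\cP V+V^3)+e^{-2s}\Delta v-3(V^2-U^2)v-3Vv^2-v^3 ,
\]
so $\cA v\in\cO_4$. Thus $v=\mathcal R_\infty\cA v+c_0(x)J+c_1(x)Y$ with smooth $c_0,c_1$. Since $v/J\to0$, we have $c_0=0$. This is (\ref{exp}) with $\varphi_1=9c_1$.

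Condition (\ref{ic}) forces $u-U(s,\varphi_0)$ to decay exponentially. For $a\ne a'$, the difference $|U(s,a)-U(s,a')|$ is bounded below by a power of $1+s$. So $u(\cdot,x)$ determines $\varphi_0(x)$, and then (\ref{ic}) determines $\varphi_1$. \eop

\begin{lemma}\label{L5}
If two smooth solutions have the same pair for $|x-x_0|<R$, then they coincide for $|x-x_0|<R-\tau$.
\end{lemma}

\pf Their difference $v$ solves $\cP v=-qv$, where $q=O(1/s)$ on the ball. Put
\[
I(s)=\int_{|x-x_0|<R-e^{-s}}\big(v_s^2+e^{-2s}|\nabla_xv|^2+v^2\big)\,dx .
\]
The domain expands with the speed of light, so the boundary terms in $I'$ are nonnegative. Hence $I'\ge-(7+\sup|q|)I$. On the other hand, $I=O(s^me^{-8s})$ by Lemma~\ref{L4}. Therefore $I\equiv0$. \eop

\begin{lemma}\label{L6}
For all $\varphi_0,\varphi_1\in C_0^\infty(\R^3)$ there is a smooth solution which satisfies (\ref{exp}).
\end{lemma}

\pf We solve backward from the singularity, as in the Fuchsian method \cite{KR}. The function $W=W[\varphi_0,\varphi_1]$ has a fixed compact support in $x$, and $W^2\le C/(1+s)$. Let $u^S$ be the solution with the same Cauchy data as $W$ at $s=S$. Then $v=u^S-W$ solves
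\[
\cP v=F:=-(\cP W+W^3)-3W^2v-3Wv^2-v^3 .
\]
Put $X_j^2=\|v_s\|_{H^j}^2+e^{-2s}\|\nabla_xv\|_{H^j}^2+\|v\|_{H^j}^2$, with norms over $\R^3$, and $X_{-1}=0$. The energy identity gives $-X_j'\le\frac72X_j+\|F\|_{H^j}$.

Consider an interval $[s_1,S]$ on which $\|v\|_{L^\infty}\le e^{-3s}$. There, by (\ref{err}), the Leibniz rule and the tame product estimate,
\[
-X_j'\le\Big(\frac72+\frac{C_j}{1+s}\Big)X_j+C_j(1+s)^{m}\big(X_{j-1}+e^{-4s}\big),\qquad X_j(S)=0 .
\]
Since $\frac72<4$, induction on $j$ yields $X_j\le C_j'(1+s)^{m_j}e^{-4s}$, with constants independent of $s_1$ and $S$. For $j=2$ this gives $\|v\|_{L^\infty}\le\frac12e^{-3s}$ when $s\ge s_0$, where $s_0$ does not depend on $S$. By continuity, all these bounds hold on $[s_0,S]$.

A subsequence of $u^S$ therefore converges, locally with all derivatives, to a solution on $s>s_0$. It satisfies (\ref{exp}) and extends to all $s$ by global existence. \eop

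For arbitrary smooth $\varphi_0,\varphi_1$ we cut off the data outside $|x|\le j$ and apply Lemma~\ref{L6}. By Lemma~\ref{L5} the resulting solutions agree on the regions $|x|<j-\tau$, and so they define a solution with the given pair. Together with Lemmas~\ref{L4} and~\ref{L5}, this proves all the assertions except continuity.

The constants in Lemmas~\ref{L2} and~\ref{L4} are uniform when the Cauchy data range over a bounded subset of $C^\infty$. So, if solutions converge, their pairs form a bounded, hence relatively compact, set. The estimate (\ref{exp}) passes to the limit and identifies every limit point with the pair of the limit solution. Conversely, the constants in Lemma~\ref{L6} are uniform on bounded sets of cut-off pairs. So, if the pairs converge, the solutions form a relatively compact set, and by injectivity it has only one limit point.

Theorem~\ref{T1} is proved. Corollary~\ref{C1} follows from (\ref{U}) and (\ref{exp}). \eop

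Let a family of solutions depend smoothly on a parameter $\varepsilon$. The derivative $\partial_\varepsilon$ commutes with $\cP$, just as $\partial_x$ does. Hence the proofs of Lemmas~\ref{L2} and~\ref{L4} apply with $\partial_\varepsilon$ included among the derivatives in the definition of $\cO_\gamma$. In particular, $\varphi_0$ is smooth in $(x,\varepsilon)$.

\section{Late times. Proof of Theorem~\ref{T2}}\label{S3}

The following lemma is an instance of the conformal method; see \cite{Ch}. In it $M$ is arbitrary.

\begin{lemma}\label{L7}
Let $u$ solve (\ref{higgs}) with Cauchy data in $C_0^\infty$. There is a smooth solution $u^*$ of (\ref{higgs}), defined for all $\tau>0$ and $x\in\R^3$, such that
\begin{equation}\label{inv}
u(\tau,x)=u^*(\tau^*,x^*),\qquad(\tau^*,x^*)=\frac{(\tau,x)}{\tau^2-|x|^2},\qquad\mbox{for } \tau-|x|\ge1 .
\end{equation}
For data supported in a fixed ball, $u^*$ depends continuously on the data and smoothly on parameters.
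\end{lemma}

\pf The operator $-\cP$ is the d'Alembertian of the metric $\tau^{-2}(-d\tau^2+dx^2)$. Define $T$ and the polar angle $\chi$ on ${\mathbb S}^3$ by $\tau\pm|x|=\tan\frac{T\pm\chi}2$. The metric becomes $\sin^{-2}T\,(-dT^2+g_{{\mathbb S}^3})$. The half-space $\tau>0$ becomes the region $\Omega=\{T+\chi<\pi\}$ of the cylinder $(0,\pi)\times{\mathbb S}^3$. The function $\tilde w=u/\sin T$ solves
\[
\tilde w_{TT}-\Delta_{{\mathbb S}^3}\tilde w+\tilde w=(M+2)\sin^{-2}T\;\tilde w-\tilde w^3 .
\]
Like (\ref{w}), this equation has smooth solutions on the whole cylinder for all smooth data.

For some $R>0$, $u$ vanishes where $|x|\ge\tau+R$, that is, where $\chi-T\ge2\arctan R$. Choose $T_1>0$ with $2T_1+2\arctan R<\pi$. The Cauchy data of $u$ on $\Omega\cap\{T=T_1\}$ extend by zero to smooth data on ${\mathbb S}^3$. They generate a solution $\bar u$ on the cylinder. By the finite speed of propagation, $\bar u=u$ in $\Omega\cap\{T\ge T_1\}$.

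The reflection $T\mapsto\pi-T$ is an isometry. On $\{|x|<\tau\}$ it acts by $\tau^*\pm|x^*|=1/(\tau\mp|x|)$. We let $u^*$ be the restriction to $\Omega$ of the reflection of $\bar u$. \eop

Now let $M=0$ and $\lambda=1/9$. Let $\varphi_0^*,\varphi_1^*$ be the pair of $u^*$, and define
\[
Q=\varphi_0^*(0).
\]
The continuity and smoothness of $Q$ follow from Section~\ref{S2}. For $d=\tau-|x|\ge1$ we have $1/(2d)\le\tau^*\le1/d$ and $|x^*|\le\tau^*$. Put $s^*=-\log\tau^*$. From (\ref{exp}) and $0<U_a\le1$ we obtain
\begin{equation}\label{late}
u(\tau,x)=U(s^*,\varphi_0^*(x^*))+O(1/d)=U(s^*,Q)+O(1/d).
\end{equation}
Since $U(s,0)=0$, this and (\ref{U}) give both asymptotic formulas.

It remains to consider the derivative of $Q$ at a solution with $Q=0$. We apply the variables $(s,y)$, with $x_0=0$, to $u^*$. By (\ref{late}), $|u^*|\le Ce^{-s}$ on $B$. Fix $\eta\in C_0^\infty(B)$ with $\int_B\eta=1$, and a large number $s_1$. Under (\ref{inv}) the slice $\{s=s_1,\ y\in B\}$ corresponds to a spacelike hyperboloid $H$.

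There is a solution $v$ of the linearized equation $\cP v=-3u^2v$, with compactly supported Cauchy data at $t_0$, whose transform $v^*$ satisfies
\[
v^*=0,\qquad v_s^*=\eta\qquad\mbox{for } s=s_1,\ y\in B .
\]
To obtain it, complete a compact piece of $H$ containing the support of these data to a spacelike Cauchy surface, and extend the data by zero. The solution is supported in the causal future and past of a compact subset of $H$. So its Cauchy data vanish on the rest of $H$, and they have compact support at $t_0$.

Add $\varepsilon$ times the data of $v$ to the data of $u$, and let $Q'$ be the derivative of $Q$ at $\varepsilon=0$. Then $v^*=\partial_\varepsilon u^*\in\cO_0$. Differentiating (\ref{exp}) in $\varepsilon$ and using $U_a(s,0)=1$, we see that $v^*\to Q'$ and $v_s^*\to0$ at $x^*=0$. The convergence is uniform on $B$, since $\nabla_y=e^{-s}\nabla_x$. By (\ref{Py}),
\[
\frac d{ds}\Big(\int_Bv_s^*+\int_{\partial B}v^*\Big)=-3\int_B(u^*)^2v^* .
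\]
By (\ref{en}) and $|u^*|\le Ce^{-s}$, we have $L[v^*]\le C$ for $s\ge s_1$, with $C$ independent of $s_1$. Integrating from $s_1$ to $\infty$, we find $4\pi Q'=1+O(e^{-2s_1})$. This is not zero if $s_1$ is large. Theorem~\ref{T2} is proved. \eop

\section{Other rates of expansion. Proof of Theorem~\ref{T3}}\label{S4}

We fix $x_0$ and use the variables $(s,y)$. Put
\[
\ell_j[v]=e^{-js}\Big(\sum_{|\alpha|=j}L[\partial_x^\alpha v]\Big)^{1/2}.
\]
This is equivalent to $\|\nabla^jv\|_{H^1(B)}+\|\nabla^jv_s\|_{L^2(B)}$. By (\ref{en}),
\begin{equation}\label{lj}
\ell_j[v]'\le-j\,\ell_j[v]+C_j\|\nabla^j\cP v\|_{L^2(B)} .
\end{equation}

\begin{lemma}\label{L8}
Every smooth solution of (\ref{higgs}) is bounded on $[0,\infty)\times\overline B$, together with all its derivatives in $(s,y)$.
\end{lemma}

\pf By (\ref{ly}) and Young's inequality, $\cL'\le-\frac12D+C\le-c\cL+C'$. So $\ell_0[u]$ is bounded.

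Rescale the part $s_0\le s\le s_0+1$ of the cone to $e^{-1}\le\tau\le1$. There the right side of (\ref{w}) is bounded in $L^\infty_\tau L^2_x$, and the data at $\tau=1$ are bounded in $H^1(B)\times L^2(B)$. Extend both outside the cone. The Strichartz estimate \cite{So} bounds the $L^4_\tau L_x^{12}$ norm of a solution of the wave equation by the $\dot H^1\times L^2$ norm of the data and the $L^1_\tau L^2_x$ norm of the source. It gives
\[
\sup_{s_0\ge0}\int_{s_0}^{s_0+1}\|u\|^4_{L^{12}(B)}\,ds<\infty .
\]
Next,
\[
\|u^2\nabla u\|_{L^2}\le\|u\|_{L^{12}}^2\|\nabla u\|_{L^2}^{1/2}\|\nabla u\|_{L^6}^{1/2}\le C\|u\|_{L^{12}}^2\,\ell_1^{1/2} .
\]
Hence (\ref{lj}) yields $\ell_1'\le-\frac12\ell_1+C(1+\|u\|_{L^{12}}^4)$, and $\ell_1$ is bounded.

For $j\ge2$ the space $H^j(B)$ is an algebra, so (\ref{lj}) bounds $\ell_j$ by induction. Equation (\ref{Py}) bounds the remaining derivatives. \eop

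The energy of $u$ will be dissipated only on $\partial B$. The next lemma shows that this suffices. It is a unique continuation result from infinity, proved by Carleman's method; compare \cite{ASS}.

\begin{lemma}\label{L9}
Let $q$ and $v$ be bounded on $\R\times\overline B$, together with all derivatives. If $\cP v=qv$ and $v=0$ on $\R\times\partial B$, then $v\equiv0$.
\end{lemma}

\pf Suppose that $v=(1-|y|)^jb(s,y/|y|)+O((1-|y|)^{j+1})$ with $j\ge1$. By (\ref{Py}), the terms of order $(1-|y|)^{j-1}$ in the equation give $\dot b+jb=0$. Since $b$ is bounded for $s\in\R$, it vanishes. Thus $v$ and its derivatives are $O((1-|y|)^N)$ for every $N$, uniformly in $s$.

Put $|y|=\tanh r$, $\phi=\log\cosh r$, $\sigma=s+\phi$, and regard $B$ as the hyperbolic space ${\mathbb H}^3$. In the rest of this proof $\nabla$, $\Delta$ and the norms refer to ${\mathbb H}^3$ and $\R_\sigma\times{\mathbb H}^3$. The function $V=v/\cosh r$ solves
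\[
\mathcal TV:=V_{\sigma\sigma}-\Delta V-V=(q+2)\cosh^{-2}r\;V .
\]
For $\Lambda>0$ we write $e^{\Lambda\phi}\mathcal Te^{-\Lambda\phi}=S+A$, where
\[
S=\partial_\sigma^2-\Delta-1-\Lambda^2|\nabla\phi|^2,\qquad A=\Lambda(2\nabla\phi\cdot\nabla+\Delta\phi).
\]
The Hessian of $\phi$ has the eigenvalues $\cosh^{-2}r,1,1$, and $\Delta^2\phi=-6\cosh^{-4}r$. Let $Z$ have compact support in $\sigma$ and decay, with its derivatives, faster than any exponential in $r$. Integration by parts gives
\begin{align*}
\|(S+A)Z\|^2\ge2\langle SZ,AZ\rangle&=\int\Big(4\Lambda\nabla^2\phi(\nabla Z,\nabla Z)+4\Lambda^3\nabla^2\phi(\nabla\phi,\nabla\phi)Z^2-\Lambda(\Delta^2\phi)Z^2\Big)\\
&\ge6\Lambda\,\|Z\cosh^{-2}r\|^2 .
\end{align*}
Take $Z=\eta(\varepsilon\sigma)e^{\Lambda\phi}V$, where $\eta\in C_0^\infty(\R)$ equals $1$ near $0$. The terms of $(S+A)Z$ which contain derivatives of $\eta$ have squared norm $O(\varepsilon)$. Therefore
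\[
\big(6\Lambda-2\sup|q+2|^2\big)\|Z\cosh^{-2}r\|^2\le C_\Lambda\varepsilon .
\]
We fix a large $\Lambda$ and let $\varepsilon\to0$. This gives $V=0$. \eop

Now let $v=\dot u$. The coefficients in (\ref{Py}) do not depend on $s$, so $\cP v=qv$ with $q=M-3u^2$. Put
\[
n(s)=\ell_0[v](s),\qquad\beta(s)=\int_{\partial B}v^2 .
\]

\begin{lemma}\label{L10}
There are $\varepsilon,C>0$ such that, for all $s\ge0$,
\[
n(s)^2\le C\int_0^\infty e^{-2\varepsilon|s-\sigma|}\beta(\sigma)\,d\sigma+Ce^{-2\varepsilon s}.
\]
\end{lemma}

\pf Call $\sigma$ $m$-dominant if
\[
\sigma\ge m,\qquad n(\sigma)\ge e^{-\sigma/m},\qquad n(r)\le e^{|r-\sigma|/m}n(\sigma)\quad\mbox{for all } r\ge0 .
\]
We claim that, for some integer $m\ge2$, every $m$-dominant $\sigma$ satisfies
\begin{equation}\label{obs}
n(\sigma)^2\le m\int_{\sigma-m}^{\sigma+m}\beta .
\end{equation}
Otherwise, for each $m$ there is an $m$-dominant $\sigma_m$ which violates (\ref{obs}). By (\ref{lj}) and Lemma~\ref{L8},
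\[
\ell_j[v]'\le-j\,\ell_j[v]+C_j\sum_{i<j}\ell_i[v],\qquad j\ge1 .
\]
Note also that $e^{-r}\le e^{|r-\sigma_m|/m}n(\sigma_m)$ for $r\geq0$. Integrating from $0$, we get by induction
\[
\ell_j[v](r)\le C_j'\,e^{|r-\sigma_m|/m}n(\sigma_m),
\]
with $C_j'$ independent of $m$. Hence, along a subsequence, $v(\cdot+\sigma_m)/n(\sigma_m)$ and $q(\cdot+\sigma_m)$ converge locally with all derivatives. The limits satisfy the hypotheses of Lemma~\ref{L9}, but the limit solution has $\ell_0=1$ at $s=0$. This contradiction proves the claim.

Put $\varepsilon=1/m$. Given $s$, let $\sigma\ge0$ maximize $e^{-\varepsilon|s-\sigma|}n(\sigma)$. Then $n(s)\le e^{-\varepsilon|s-\sigma|}n(\sigma)$, and the third condition of dominance holds. If $\sigma$ is dominant, we apply (\ref{obs}). If it is not, then $n(\sigma)\le Ce^{-\varepsilon\sigma}$, and so $n(s)\le Ce^{-\varepsilon s}$. \eop

Define
\[
\cJ(\Phi)=\int_B\Big(\frac12|\nabla\Phi|^2-\frac12(y\cdot\nabla\Phi)^2-\frac M2\Phi^2+\frac14\Phi^4\Big),\qquad\cK(s)=\frac12\int_B\dot u^2+\cJ(u).
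\]
Let $\mathfrak e$ be the integrand of $\cK$. Multiplying the equation by $\dot u$, we obtain
\begin{equation}\label{cons}
\dot{\mathfrak e}+\dv\big(y\dot u^2-\dot u(\nabla u-y(y\cdot\nabla u))\big)=0,\qquad\cK'=-\beta .
\end{equation}
Thus $\cK$ decreases to a finite limit $\cK_\infty$, and $H(s):=\cK(s)-\cK_\infty=\int_s^\infty\beta$. Lemma~\ref{L10} implies that $n\to0$ and
\begin{equation}\label{tail}
\int_S^\infty n^2\,ds\le CH(S/2)+Ce^{-\varepsilon S}.
\end{equation}
By (\ref{Py}), $\|\cD u-Mu+u^3\|_{L^2(B)}\le Cn$. So the limit points of $u(s)$ in $C^\infty(\overline B)$ form a compact set of profiles, on which $\cJ=\cK_\infty$.

We lift functions on $\overline B$ to ${\mathbb S}^4\subset\R^3\times\R^2$ by the projection onto $\R^3$. Then $\cD$ becomes $-\Delta_{{\mathbb S}^4}$, and $2\pi\cJ$ becomes the functional
\[
\int_{{\mathbb S}^4}\Big(\frac12|\nabla\Phi|^2-\frac M2\Phi^2+\frac14\Phi^4\Big),
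\]
whose integrand is analytic. We use the \L ojasiewicz--Simon inequality \cite[Theorem~3]{Si}. It states that for each critical point $\Phi$ there are $\theta\in(0,\frac12)$ and a $C^{2,\mu}$ neighborhood of $\Phi$ in which
\[
|\cJ(\Psi)-\cJ(\Phi)|^{1-\theta}\le C\|\cD\Psi-M\Psi+\Psi^3\|_{L^2}.
\]
Cover the limit set by finitely many such neighborhoods, and take the smallest $\theta$. For large $s$ we obtain $H^{2-2\theta}\le Cn^2$. Since $H$ decreases, (\ref{tail}) gives
\[
S\,H(2S)^{2-2\theta}\le CH(S/2)+Ce^{-\varepsilon S}.
\]
Consequently $H=O(s^{-b})$ implies $H=O(s^{-(b+1)/(2-2\theta)})$. Starting from $b=0$, these exponents increase to $1/(1-2\theta)>1$. So $H=O(s^{-b})$ for some $b>1$.

Now (\ref{tail}) and the Cauchy--Schwarz inequality on dyadic intervals give $\int_0^\infty n\,ds<\infty$. Hence $u(s)$ converges in $L^2(B)$. By Lemma~\ref{L8} it converges in $C^\infty(\overline B)$.

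Next we classify the profiles. The first nonzero eigenvalue of $-\Delta_{{\mathbb S}^4}$ is $4$. So a profile satisfies
\[
4\int_{{\mathbb S}^4}|\nabla\Phi|^2\le\int_{{\mathbb S}^4}(\Delta\Phi)^2=\int_{{\mathbb S}^4}(M-3\Phi^2)|\nabla\Phi|^2 .
\]
If $M\le4$, it follows that $\Phi\nabla\Phi=0$. Then $\Phi$ is a constant and $\Phi^3=M\Phi$.

It remains to produce nonzero limits. For small $\delta>0$ we have $\cJ(\delta)<0$ if $M>0$, and $\cJ(\delta y_1)<0$ if $M>4$. The preimage of $\partial B$ in ${\mathbb S}^4$ has codimension two. Hence a logarithmic radial cutoff gives $\Psi\in C_0^\infty(B)$ with $\cJ(\Psi)<0$, which is odd in $y_1$ if $M>4$.

In the cylinder of Lemma~\ref{L7}, the hemisphere $\{T=\pi/2,\ \chi<\pi/2\}$ is the surface $\tau^2-|x|^2=1$. It is parametrized by $y=x/\tau\in B$. Let $\bar u$ have the Cauchy data $(\Psi,0)$, extended by zero, on $T=\pi/2$. Then $\bar u$ is invariant under the reflection and vanishes near $(T,\chi)=(0,\pi)$. So its restriction $u$ to $\Omega$ has compactly supported Cauchy data and satisfies (\ref{inv}) with $u^*=u$.

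Take $x_0=0$. On the hemisphere $\dot u=0$, and $\bar u$ vanishes near its edge. Integrating (\ref{cons}) between the hemisphere and $s=0$, we get $\cK(0)\le\cJ(\Psi)<0$. Thus the limit profile has $\cJ(\Phi)<0$, and it is not zero. For $M>4$ it is odd in $y_1$, so it is not constant. Theorem~\ref{T3} is proved. \eop

\noindent{\bf Proof of Corollary~\ref{C2}.} Apply Theorem~\ref{T3} to $u^*$ at $x_0=0$. In (\ref{inv}) we have $x^*/\tau^*=x/\tau$, and $\tau^*\to0$ as $\tau-|x|\to\infty$. This gives the convergence. The inequalities $M>0$ and $M>4$ mean $k>2/3$ and $k>3/4$, respectively. The solutions just constructed have compactly supported data and provide the examples. \eop

\section{The focusing equation. Proof of Theorem~\ref{T4}}\label{S5}

Put $u=t\psi$ and $\tau=3t^{1/3}$. After rescaling $(\tau,x)$ and $u$, and renaming the data, the problem becomes
\[
\cP u=F(u):=\tau^{9-3p}|u|^{p-1}u,\qquad u=f,\quad u_\tau=g+c\zeta\quad\mbox{at } \tau=1 .
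\]
We use the explicit fundamental solution, a form of which appears in \cite{GKY}. With $r=\tau-\sigma$, let
\begin{equation}\label{G}
G(\tau,\sigma)g(x)=\frac{\tau\sigma}{4\pi r}\int_{|x'-x|=r}g\,dS+\frac1{4\pi}\int_{|x'-x|<r}g\,dx' .
\end{equation}
Its symbol is $\tau\sigma|\xi|^{-1}\sin r|\xi|+|\xi|^{-3}(\sin r|\xi|-r|\xi|\cos r|\xi|)$. Direct differentiation shows that $\cP G=0$, and that $G=0$, $G_\tau=\sigma^2$ at $\tau=\sigma$. So the problem is equivalent to
\begin{equation}\label{ie}
u=u^{\rm lin}+\mathcal GF(u),\qquad\mathcal GF=\int_1^\tau\sigma^{-4}G(\tau,\sigma)F(\sigma)\,d\sigma .
\end{equation}
Here
\[
u^{\rm lin}=\tau\omega_\tau-\omega+G(\tau,1)(g+c\zeta),
\]
and $\omega$ solves $\omega_{\tau\tau}=\Delta\omega$ with the data $(0,f)$ at $\tau=1$.

\medskip
\noindent{\bf Proof of (i).} Suppose that $c_1>c_2$ both give global solutions. Their difference satisfies
\[
z=(c_1-c_2)G(\tau,1)\zeta+\mathcal G(qz)
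\]
with a continuous $q\ge0$. The Neumann series of this Volterra equation converges on compact sets and has nonnegative terms. So $z\ge0$. It follows that $qz\ge2^{1-p}\tau^{9-3p}z^p\ge2^{1-p}z^p$, because $p\le3$.

For $\rho\ge1$ put
\[
\mu(\rho)=\inf\{z(\tau,x)\,;\ \tau-|x|\ge\rho\}<\infty .
\]
The second term of (\ref{G}) shows that $\mu(\rho_0)>0$ for some large $\rho_0$. If $\tau-|x|\ge\rho$, the backward cone of $(\tau,x)$ contains the set $\{\sigma+|x'|\le\rho\}$. Therefore, for $\rho_0\le\rho'<\rho$,
\[
\mu(\rho)\ge c\,\mu(\rho')^p\iint_{\rho'+|x'|\le\sigma\le\rho-|x'|}\sigma^{-4}\,dx'\,d\sigma .
\]
For fixed $\rho'$ the integral grows like $\log\rho$. Hence $\mu(\rho)\to\infty$ as $\rho\to\infty$.

The integral is also at least $c(1-\rho'/\rho)^4$. So the numbers $\mu_j=\mu((2-2^{-j})\rho)$ satisfy $\mu_{j+1}\ge c\,16^{-j}\mu_j^p$, with $c$ independent of $\rho$. Let $\vartheta=16^{-1/(p-1)}$, and fix $\rho$ so large that $c\vartheta\mu_0^{p-1}\ge1$. By induction, $\mu_j\ge\vartheta^{-j}\mu_0\to\infty$. This contradicts $\mu_j\le z(2\rho,0)$. \eop

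\noindent{\bf Proof of (ii).} We use weighted estimates of the type introduced by John \cite{John}. Let $f,g,\zeta$ be supported in $|x|\le R$. Put
\[
d=\tau-|x|+R,\qquad\gamma=3p-8\in(0,1].
\]
The condition $p>p_0$ means exactly that $p\gamma>1$. Let $X$ be the space of continuous functions on $\tau\ge1$ which vanish for $d\le1$, with the norm $\sup d^\gamma|u|$.

Let $F$ vanish for $d\le1$ and satisfy $|F|\le\tau^{1-\gamma}d^{-p\gamma}$. Then $\sigma^{-4}\int|F(\sigma)|\,dx\le C\sigma^{-1-\gamma}$, so the number
\[
m(F)=\frac1{4\pi}\int_1^\infty\!\!\int\sigma^{-4}F\,dx\,d\sigma
\]
is finite. We claim that
\begin{equation}\label{john}
|\mathcal GF-m(F)|\le Cd^{-\gamma}\quad\mbox{for } d\ge1 .
\end{equation}

The points $(\sigma,x')$ of the support of $F$ outside the backward cone of $(\tau,x)$ satisfy $\sigma+|x'|\ge\tau-|x|$. Hence $\sigma\ge cd$ at these points. So the contribution of the second term of (\ref{G}) differs from $m(F)$ by $O(d^{-\gamma})$.

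For the first term of (\ref{G}) we use the formula for spherical means of radial functions. With $\alpha=\sigma+|x'|+R$ and $\alpha'=\sigma-|x'|+R$, its contribution is at most
\[
\frac{C\tau}{|x|}\int_d^{d+2|x|}\alpha^{-1-\gamma}\,d\alpha\int_1^\infty(\alpha')^{-p\gamma}\,d\alpha'\le Cd^{-\gamma}.
\]
The last inequality is immediate for $|x|\ge\tau/2$. For $|x|\le\tau/2$ it follows from $d\ge\tau/2$. This proves (\ref{john}).

For $u\in X$ define $c=c(u)$ by
\[
\frac1{4\pi}\int(g+c\zeta)\,dx+m(F(u))=0 .
\]
By Kirchhoff's formula and (\ref{G}), $|u^{\rm lin}|\le C(\|f\|_{C^1}+\|g\|_{C^0}+|c|)$. Moreover, $u^{\rm lin}$ vanishes for $d\le1$, and it equals $\frac1{4\pi}\int(g+c\zeta)\,dx=-m(F(u))$ for $d>2R+1$. By (\ref{john}), the map $\mathcal S(u)=u^{\rm lin}+\mathcal GF(u)$, taken with this $c(u)$, therefore satisfies
\begin{align*}
\|\mathcal S(u)\|_X&\le C\big(\|f\|_{C^1}+\|g\|_{C^0}+\|u\|_X^p\big),\\
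\|\mathcal S(u)-\mathcal S(\tilde u)\|_X&\le C\big(\|u\|_X+\|\tilde u\|_X\big)^{p-1}\|u-\tilde u\|_X .
\end{align*}
For small data, $\mathcal S$ is a contraction on a small ball of $X$. Its fixed point $u$ is a global solution. Both $u$ and $c(u)$ are Lipschitz functions of $(f,g)$, and by (i) no other value of $c$ gives a global solution. Theorem~\ref{T4} is proved. \eop

\end{document}
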